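\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\SG}{\mathcal{SG}}
\newcommand{\Sn}{\mathcal{SG}_{\le n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}_*}
\newcommand{\W}{\overline{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MAP}{\mathrm{MAP}}
\newcommand{\Map}{\mathrm{Map}_*}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\eps}{\varepsilon}

\title{Pointed homotopy of maps of 2-crossed modules and of truncated simplicial groups: optimal freeness conditions and model structures}
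\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gohla and Faria Martins proved that pointed homotopy between maps of 2-crossed modules is an equivalence relation when the bottom group of the domain is free. We show that this condition is also necessary: if the bottom group is not free, then every reflexive relation is realised by homotopy of maps into a suitable target. When it is free, we prove that two maps are homotopic exactly when they induce pointed homotopic maps of classifying spaces, although the domain need not be cofibrant.

The last result holds in every dimension. For simplicial groups with Moore complex in degrees $0,\dots,n$, freeness of the domain in degrees $0,\dots,n-2$ suffices, and this range cannot be shortened. Maps and homotopies then form a Kan complex, independent of any choice of basis, which is equivalent to a union of components of the pointed mapping space.

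We also answer the model category question of Gohla and Faria Martins. No model structure on 2-crossed modules has the lax homotopy equivalences as its weak equivalences. If one adds their partial resolutions $Q^1(A)\to A$ and closes under two-of-three, one does obtain the weak equivalences of a model structure. Its cofibrant objects are precisely the 2-crossed modules with free bottom group, and their path space is a good path object for it.
\end{abstract}

\section{Introduction and background on truncated simplicial groups}

Let $A$ be a simplicial group, with Moore complex $N(A)$ and classifying space $|\W A|$. For $n\ge 2$, let $\Sn$ be the category of simplicial groups such that $N_kA=1$ for all $k>n$. Its objects model pointed connected $(n+1)$-types. Conduch\'e \cite{Co} proved that $\SG_{\le 2}$ is equivalent to the category of 2-crossed modules $(L\to E\to G)$, and Carrasco and Cegarra \cite{CC} gave the corresponding description of $\Sn$ by hypercrossed complexes.

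We call $A$ \emph{free up to order $r$} if $A_0,\dots,A_{r-1}$ are free groups admitting bases that are stable under the degeneracies between these groups. Thus a 2-crossed module is free up to order one when $G$ is free. Cabello and Garz\'on \cite{CG} transferred Quillen's model structure \cite{Q} on simplicial groups to $\Sn$. There every object is fibrant, and the objects free up to order $n$ are cofibrant. For these domains, any good path object yields the correct homotopy relation. For $n=2$, explicit forms of this relation were given by Baues \cite{Ba}, for quadratic modules, and by Faria Martins \cite{FM}, for 2-crossed modules.

Gohla and Faria Martins \cite{GFM} constructed a path space $\PP(B)$ for a 2-crossed module $B$, and found that less than cofibrancy is needed. Their main theorem says that, if $A$ is free up to order one, then homotopy of maps $A\to B$ is an equivalence relation, and that a basis of the bottom group of $A$ determines a 2-groupoid of maps, homotopies and 2-fold homotopies. They gave an example, with domain the group $\Z/2$, in which homotopy is not symmetric. Using a partial resolution $Q^1(A)\to A$ they then defined lax homotopy for arbitrary domains. They asked whether lax homotopy equivalences are the weak equivalences of a model structure in which the objects free up to order one are cofibrant and $\PP$ is a good path object.

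Ak\c{c}a, Emir and Faria Martins \cite{AEF1,AEF2} proved the analogous theorem for commutative algebras, under the same hypothesis, and in \cite{AEF2} they predicted a model structure in that setting whose cofibrant objects are the retracts of those free up to order one. In the unpointed setting of Gray-categories, Gohla \cite{Go} built mapping spaces out of weak transformations. Bourke and Lobbia \cite{BL1,BL2} organised such mapping spaces into closed skew monoidal structures, and related one of these to Lack's model structure. The enrichment questions studied in those papers are not our subject. We ask instead what the homotopy relation of \cite{GFM} is, for which domains it is an equivalence relation, and what happens for general $n$.

To each $B$ in $\Sn$ we attach quotients $B^{[k]}$ of the simplicial groups $B^{\Delta^k}$. When $n=2$, the object $B^{[1]}$ is $\PP(B)$ (Proposition \ref{compare}). Hence we have a simplicial set
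\[\MAP(A,B)=\hom(A,B^{[\bullet]}),\]
whose vertices are maps and whose edges are homotopies. Our main result (Theorem \ref{main}) is that, if $A$ is free up to order $n-1$, then $\MAP(A,B)$ is a Kan complex, equivalent to a union of components of the space of pointed maps $|\W A|\to|\W B|$. In particular, \emph{there is a homotopy from $f$ to $g$ if, and only if, $|\W f|$ and $|\W g|$ are pointed homotopic}. The reason is that the kernel of $B^{[k]}\to B^{k+1}$ has no Moore complex in degree $n$, and so a homotopy cannot detect the cells which must be added to $A$ to make it cofibrant. No computation with Peiffer liftings is needed. Horns in $\MAP(A,B)$ have unique fillers above dimension $n$, so for $n=2$ we get a weak 2-groupoid which needs no choice of basis. It has the same objects and 1-cells as the 2-groupoid of \cite{GFM}; we do not compare the higher cells.

For 2-crossed modules the hypothesis is exactly the right one. \emph{Homotopy of maps out of $A$ is symmetric for all targets if, and only if, it is transitive for all targets, if, and only if, $A$ is free up to order one} (Theorem \ref{iff}). For every $n$, the order $n-1$ cannot be lowered to $n-2$ (Proposition \ref{wild}). For $n\ge 3$, however, there are individual domains which are not free up to order $n-1$ and for which homotopy is always an equivalence relation (Example \ref{exceptional}). We do not classify these.

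Finally we treat the model category question. As posed it has a negative answer, whatever the cofibrant objects are (Theorem \ref{nomodel}). The answer becomes positive once the partial resolutions are also declared to be weak equivalences (Theorem \ref{model}). Both results hold for all $n\ge2$.

\section{Preliminaries on simplicial groups and their path spaces}

\subsection{Conventions and standard facts}

The integer $n\ge 2$ is fixed. We put $N_kB=\bigcap_{i=1}^k\ker(d_i)$, with boundary $\partial=d_0$. This is the mirror image of the convention in \cite{GFM}. The homology groups of $N(B)$ are denoted $\pi_kB$, for $k\ge0$, and $B$ is \emph{acyclic} if they all vanish. Unless qualified, the words fibration, cofibration and weak equivalence refer to the standard model structures. We use the following facts; see \cite[Chapter II]{Q} and \cite[Chapter V]{GJ}.

\begin{enumerate}
\item[(S1)] The functor $N$ preserves limits, and a simplicial subgroup is determined by its Moore complex. A map $f$ is surjective (or injective) if, and only if, $N(f)$ is. It is a fibration, equivalently a Kan fibration, if, and only if, $N_kf$ is surjective for all $k\ge1$. The acyclic fibrations are the surjections with acyclic kernel.

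\item[(S2)] The category $\SG$ of simplicial groups is a simplicial model category, in which free simplicial groups are cofibrant. For a simplicial set $K$, the group $(B^K)_m$ consists of the simplicial maps $\Delta^m\times K\to B$, and $(A\otimes K)_m$ is the free product of copies of $A_m$ indexed by $K_m$.

\item[(S3)] If $X$ is free, then $\hom(X,B^{\Delta^\bullet})$ is a Kan complex, weakly equivalent to the pointed mapping space $\Map(|\W X|,|\W B|)$. The component of $f$ corresponds to that of $|\W f|$. (See also \cite{DK}.)

\item[(S4)] The inclusion $\Sn\to\SG$ has a left adjoint $\tau_n$. The unit $A\to\tau_nA$ is bijective in degrees $\le n-1$, and on $\pi_k$ for $k\le n$. The fibrations and weak equivalences of $\SG$ restrict to those of a model structure on $\Sn$ \cite{CG}.
\end{enumerate}

We write $f\approx g$ if $f$ and $g$ are equal in the homotopy category $\Ho(\SG)$. This means that $|\W f|$ and $|\W g|$ are pointed homotopic. For a group $H$, we let $\cosk_0H$ be the acyclic simplicial group with $H^{k+1}$ in degree $k$.

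We also use the Kurosh subgroup theorem \cite{Se}: a subgroup $H$ of a free product of groups $G_i$ is a free product of a free group and of groups $H\cap xG_ix^{-1}$, and for any given $i$ one may take $H\cap G_i$ to be one of the factors. Recall too that a non-trivial element of a free product is conjugate into at most one $G_i$, and into exactly one if it has finite order.

\begin{Lemma}\label{horns}
Let $B$ be in $\Sn$. Then $B^K$ is in $\Sn$ for each simplicial set $K$, and horns in $B$ of dimension $k>n$ have unique fillers.
\end{Lemma}
\begin{Proof}
Let $k>n$ and $Y=(\Delta^k/\Lambda^k_i)\wedge K_+$. Both claims follow if every pointed map $Y\to B$ is trivial. Now $Y$ is contractible, and has a single simplex in each degree $\le n-1$. So the image of an $n$-simplex is a cycle whose class in $\pi_nB$ is trivial. Since $N_{n+1}B=1$, this cycle is trivial. By induction on $m>n$, the image of an $m$-simplex has trivial faces, and therefore lies in $N_mB=1$.
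\end{Proof}

\subsection{Thin maps and partial resolutions}

For any simplicial group $M$, define a simplicial subgroup $J(M)$, functorial in $M$, by
\[J(M)_m=\{x\in M_m:\ \theta^*x\in\partial N_nM\text{ for every }\theta\colon[n-1]\to[m]\}.\]
This is the kernel of the usual reflection onto $\SG_{\le n-1}$; see \cite{LC} for a study of these kernels. We verify the properties that we need.

\begin{Lemma}\label{J}
The group $J(M)$ is trivial in degrees $\le n-2$, and
\[N_{n-1}J(M)=\partial N_nM,\qquad N_kJ(M)=N_kM\quad(k\ge n).\]
If $M$ is normal in a simplicial group $C$, then so is $J(M)$.
\end{Lemma}
\begin{Proof}
Elements of $\partial N_nM$ have trivial faces. If $m\le n-2$ and $\theta$ is surjective, then $x$ is an iterated face of $\theta^*x$; hence $J(M)_m=1$. A non-identity map $[n-1]\to[n-1]$ is not surjective; hence $J(M)_{n-1}=\partial N_nM$. Let $x\in N_kM$, with $k\ge n$. Either $\theta\colon[n-1]\to[k]$ misses some $i\ge1$, and $\theta^*x=1$, or else $k=n$ and $\theta^*x=\partial x$. So $x\in J(M)_k$. Normality follows from $c\,\partial(x)\,c^{-1}=\partial\big(s_0(c)\,x\,s_0(c)^{-1}\big)$, for $c\in C_{n-1}$ and $x\in N_nM$.
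\end{Proof}

Let $\F$ denote the class of objects of $\Sn$ which are free up to order $n-1$.

\begin{Lemma}[Descent]\label{descent}
Let $A\in\F$. There is an acyclic fibration $q\colon X\to A$, with $X$ a free simplicial group, which has the following property. If $p\colon Y\to Z$ is a map in $\Sn$ with $N_np$ injective, and $u\colon X\to Y$ is such that $pu$ factors through $q$, then $u$ factors through $q$.
\end{Lemma}
\begin{Proof}
The skeleton $X^{(n-2)}=\sk_{n-2}A$ is a free simplicial group, and it agrees with $A$ in degrees $\le n-2$. For $k\ge n-1$, form $X^{(k)}$ from $X^{(k-1)}$ by attaching a free generator of degree $k$ for each compatible pair of maps $\partial\Delta^k\to X^{(k-1)}$ and $\Delta^k\to A$. This changes nothing below degree $k$. The union $X$ is free, and $q\colon X\to A$ is an acyclic fibration, bijective in degrees $\le n-2$.

The kernel $R$ of $q$ is acyclic and trivial in degrees $\le n-2$. So $N_{n-1}R=\partial N_nR$, and $R=J(R)$. On the other hand $J(\ker p)=1$, by Lemma \ref{J}. If $pu$ kills $R$, then $u$ sends $R=J(R)$ into $J(\ker p)=1$.
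\end{Proof}

\begin{Definition}[Thin map]
A map $p$ in $\Sn$ is thin if it is an acyclic fibration and $N_np$ is bijective. A partial resolution of $Z$ is a thin map $\eps_Z\colon QZ\to Z$ with $QZ\in\F$.
\end{Definition}

\begin{Lemma}\label{thin}
If $A\in\F$ and $p\colon Y\to Z$ is thin, then every map $f\colon A\to Z$ lifts to $Y$. Every object of $\Sn$ has a partial resolution.
\end{Lemma}
\begin{Proof}
The map $fq\colon X\to Z$ lifts to $Y$, since $X$ is cofibrant, and the lift descends to $A$ by Lemma \ref{descent}. For the second claim, take any acyclic fibration $X'\to Z$ with $X'$ free, let $R$ be its kernel, and put $QZ=X'/J(R)$. By Lemma \ref{J}, $QZ$ agrees with $X'$ in degrees $\le n-2$, and $R/J(R)$ is acyclic, with trivial Moore complex in degrees $\ge n$.
\end{Proof}

\begin{Example}\label{Q1}\normalfont
Let $A=(L\to E\to G)$ be a 2-crossed module, and let $F$ be the free group on the set $G$. In \cite{GFM} a 2-crossed module $Q^1(A)=(L\to E\times_GF\to F)$ is defined. Its projection to $A$ is a surjective weak equivalence which is the identity on $L$. It is therefore a partial resolution in our sense, and it is the one we use when $n=2$.
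\end{Example}

\subsection{The simplex spaces $B^{[k]}$ and the path space $PB$}

Let $B$ be in $\Sn$. Evaluation at the vertices is a fibration $B^{\Delta^k}\to B^{k+1}$. Call its kernel $M^k$, and put $J^k=J(M^k)$. We have $\pi_{n+1}B=1$, and the diagonal of $\pi_nB$ is injective, so the homotopy exact sequence gives $\pi_nM^k=1$. By Lemmas \ref{horns} and \ref{J}, the Moore complex of $J^k$ is therefore the isomorphism
\begin{equation}\label{NJ}
\partial\colon N_nM^k\xrightarrow{\ \cong\ }\partial N_nM^k,
\end{equation}
placed in degrees $n$ and $n-1$.

\begin{Definition}[Simplex spaces]
We put $B^{[k]}=B^{\Delta^k}/J^k$. These form a simplicial object $B^{[\bullet]}$ of $\Sn$, functorial in $B$, with $B^{[0]}=B$. The path space of $B$ is $PB=B^{[1]}$. We write $\pr_0,\pr_1\colon PB\to B$ for the evaluations at the two vertices, and $c\colon B\to PB$ for the constant path map.
\end{Definition}

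The functor $P$ preserves finite products. The next lemma is immediate from \eqref{NJ} and (S1).

\begin{Lemma}\label{basic}
The projection $B^{\Delta^k}\to B^{[k]}$ is an acyclic fibration, bijective in degrees $\le n-2$. The vertex map $B^{[k]}\to B^{k+1}$ is a fibration, bijective on $N_n$.
\end{Lemma}

For a simplicial set $K$, let $B^{[K]}$ be the limit of the $B^{[k]}$ over the simplices $\Delta^k\to K$.

\begin{Lemma}\label{reedy}
For each $k\ge0$, the following map is an acyclic fibration:
\[\rho_k\colon B^{\Delta^k}\longrightarrow B^{\partial\Delta^k}\times_{B^{[\partial\Delta^k]}}B^{[k]}.\]
\end{Lemma}
\begin{Proof}
Fix $j$ and let $k$ vary. We get a surjection of simplicial groups
\begin{equation}\label{rows}
N_j(B^{\Delta^\bullet})\longrightarrow N_j(B^{[\bullet]}),
\end{equation}
with kernel $N_jJ^\bullet$. By \eqref{NJ}, this kernel is isomorphic to $N_nM^\bullet$ if $j\in\{n-1,n\}$, and is trivial otherwise.

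Now $D=N_n(B^{\Delta^\bullet})$ is the simplicial group of pointed maps $\Delta^n/\Lambda^n_0\to B$, so it is a contractible Kan complex. Hence the vertex map $D\to\cosk_0D_0$ is a surjection between acyclic simplicial groups. Its kernel is $N_nM^\bullet$, which is therefore acyclic.

It follows that \eqref{rows} is an acyclic fibration, and has the right lifting property with respect to $\partial\Delta^k\subset\Delta^k$. As $N_j$ preserves limits, this says that $N_j\rho_k$ is surjective. The kernel of $N_j\rho_k$ consists of the $k$-simplices of $N_jJ^\bullet$ with trivial faces. Since \eqref{NJ} is natural in $[k]$, the Moore complex of $\ker\rho_k$ is again an isomorphism placed in degrees $n$ and $n-1$. So $\ker\rho_k$ is acyclic.
\end{Proof}

\subsection{Comparison with the path space of a 2-crossed module}

In this subsection $n=2$. We identify $B$ with the 2-crossed module $L\xrightarrow{\delta}E\xrightarrow{\partial}G$ given by its Moore complex, and $B_1$ with $G\ltimes E$, by $(g,e)\mapsto s_0(g)e$. The path space of \cite{GFM} is a 2-crossed module of the form
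\begin{equation}\label{GFMpath}
\PP(B)=\Big(L\ltimes L\longrightarrow E\ltimes(E\ltimes L)\xrightarrow{\ \beta\ }G\ltimes E\Big),\qquad\beta(a,e,l)=(\partial a,e),
\end{equation}
on which maps of 2-crossed modules act coordinatewise. Its two projections to $B$ are
\begin{equation}\label{GFMproj}
\begin{aligned}
\pr_0&\colon& (l,l')&\mapsto l,& (a,e,l)&\mapsto a,& (g,e)&\mapsto g,\\
\pr_1&\colon& (l,l')&\mapsto ll',& (a,e,l)&\mapsto ae\,\delta(l),& (g,e)&\mapsto g\,\partial(e).
\end{aligned}
\end{equation}
We need nothing else about it.

\begin{Proposition}\label{compare}
For $n=2$ there is a natural isomorphism $PB\cong\PP(B)$, compatible with $\pr_0$ and $\pr_1$.
\end{Proposition}
\begin{Proof}
Both simplicial groups have $B_1$ in degree zero, so both have a natural map $\kappa$ to $\cosk_0(B_1)\times B\times B$. Suppose first that $\delta$ is injective, that is, $\pi_2B=1$. We claim that the two maps $\kappa$ are injective, and have the same image. We check this on Moore complexes. On $N_0$ both are $(\id,d_1,d_0)$, and on $N_2$ both are bijections onto $L\times L$. On $N_1$ they are given by
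\[w\longmapsto(\partial w,\pr_0w,\pr_1w)\in B_1\times E\times E.\]
For $\PP(B)$ this map is injective, with image
\[\Gamma=\big\{(s_0(\partial a)\,e,\ a,\ ae\,\delta(l)):\ a,e\in E,\ l\in L\big\}.\]
For $PB$, its kernel is $\pi_1M^1\cong\pi_2B=1$. Its image is that of $N_1(B^{\Delta^1})$, the group of squares $w\colon\Delta^1\times\Delta^1\to B$ which are trivial on $\{0\}\times\Delta^1$. Composing $a\in E$ with the first projection $\Delta^1\times\Delta^1\to\Delta^1$ gives a square with image $(s_0(\partial a),a,a)$. Composing $e\in E$ with $\min\colon\Delta^1\times\Delta^1\to\Delta^1$ gives one with image $(e,1,e)$. The squares with $\pr_0w=\pr_1w=1$ are null-homotopies of loops, so their images are exactly the triples $(\delta(l),1,1)$. Every square is a product of three squares of these kinds, in this order. The image thus consists of the triples $(s_0(\partial a)\,e\,\delta(l),a,ae)$, and so equals $\Gamma$. This gives the natural isomorphism when $\delta$ is injective.

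Next, both functors preserve short exact sequences. For $\PP$ this is clear. For $P$, note that the group of maps (or of pointed maps) out of a contractible simplicial set is an exact functor of the target, since surjections of simplicial groups are Kan fibrations. Apply this to $\Delta^m\times\Delta^1$, and to $(\Delta^2/\Lambda^2_0)\wedge(\Delta^1/\partial\Delta^1)$, which represents $N_2M^1$. By \eqref{NJ}, both $B^{\Delta^1}$ and $J^1$ are exact in $B$. Hence so is their quotient.

For arbitrary $B$, regard $G$ as a constant simplicial group and put $\widetilde B=G\times_BB^{\Delta^1}$. This is weakly equivalent to $G$, so its $\delta$ is injective. The free end point map $\widetilde B\to B$ is a fibration, surjective in degree zero, hence surjective. Its kernel $K$ also has injective $\delta$. Therefore
\[PB\cong P\widetilde B/PK\cong\PP(\widetilde B)/\PP(K)\cong\PP(B),\]
naturally in $B$ and compatibly with the projections.
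\end{Proof}

\section{Pointed homotopy of maps of truncated simplicial groups}

\subsection{A Kan complex of maps and homotopies (in the free up to order $n-1$ case)}

\begin{Definition}[Homotopy]
Let $f,g\colon A\to B$ be maps in $\Sn$. A homotopy from $f$ to $g$ is a map $H\colon A\to PB$ with $\pr_0H=f$ and $\pr_1H=g$. If one exists we write $f\leadsto g$. Maps and homotopies are the vertices and edges of the simplicial set $\MAP(A,B)=\hom(A,B^{[\bullet]})$.
\end{Definition}

By Proposition \ref{compare}, for $n=2$ these are the pointed homotopies of \cite{GFM}, described there also as quadratic derivations. Since $c\colon B\to PB$ is a weak equivalence, $f\leadsto g$ always implies $f\approx g$.

\begin{Theorem}[Mapping complex]\label{main}
Let $A$ and $B$ be in $\Sn$, with $A$ free up to order $n-1$.
\begin{enumerate}
\item $\MAP(A,B)$ is a Kan complex, in which horns of dimension greater than $n$ have unique fillers.
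\item $\MAP(A,B)$ is weakly equivalent to the union of those components of $\Map(|\W A|,|\W B|)$ which contain $|\W f|$ for some $f\colon A\to B$.
\item For $f,g\colon A\to B$ we have $f\leadsto g$ if, and only if, $f\approx g$. In particular, homotopy is an equivalence relation.
\end{enumerate}
\end{Theorem}
\begin{Proof}
Take $q\colon X\to A$ as in Lemma \ref{descent}, and put $S=\hom(X,B^{[\bullet]})$. Since $X$ is cofibrant, Lemma \ref{reedy} shows that $\hom(X,B^{\Delta^\bullet})\to S$ has the right lifting property with respect to every $\partial\Delta^k\subset\Delta^k$. It is thus a weak equivalence, and it has a section. By (S3), $S$ is a Kan complex, weakly equivalent to $\Map(|\W A|,|\W B|)$.

As $q$ is surjective, $\MAP(A,B)$ is a subcomplex of $S$. Apply Lemma \ref{descent} to the vertex map $B^{[k]}\to B^{k+1}$, which is injective on $N_n$. We find that a simplex of $S$ lies in $\MAP(A,B)$ as soon as all of its vertices do. In other words, $\MAP(A,B)$ is a full subcomplex of $S$.

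A full subcomplex of a Kan complex is a Kan complex, because a horn of dimension at least two contains all the vertices of its simplex. Two of its vertices are joined by an edge if, and only if, they lie in the same component of the ambient complex, and the two complexes have the same homotopy groups at each of its vertices. This proves everything except the uniqueness of fillers.

For each $m$, the simplicial group $k\mapsto(B^{[k]})_m$ is a quotient of $B^{\Delta^m}$, so it lies in $\Sn$. By Lemma \ref{horns}, $B^{[k]}\to B^{[\Lambda^k_i]}$ is an isomorphism for $k>n$.
\end{Proof}

\begin{Remark}\normalfont
In general some components are missed. Let $A=K(\Z/2,n-1)$, the simplicial abelian group whose Moore complex is $\Z/2$ in degree $n-1$. It lies in $\F$. Let $B=\tau_nX$, for a free resolution $X\to A$. Then $B\to A$ is a weak equivalence. But $B_{n-1}$ is torsion free, so every map $A\to B$ is trivial on $\pi_{n-1}$. Thus an object of $\F$ need not even be homotopy equivalent to a cofibrant one.
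\end{Remark}

\subsection{The freeness condition is optimal}

The first case below uses the Kurosh theorem in the spirit of Kan's result \cite{Ka} that a group with a comultiplication is free.

\begin{Proposition}[Every reflexive relation occurs]\label{wild}
Let $A$ be in $\Sn$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the group $A_0$ is not free;
\item[(b)] $n\ge3$ and $A=K(\Z/2,n-2)$.
\end{enumerate}
Let $\mathsf R$ be a reflexive relation on a set $V$. Then there are $B$ in $\Sn$ and distinct maps $f_v\colon A\to B$, for $v\in V$, such that $f_u\leadsto f_v$ if, and only if, $(u,v)\in\mathsf R$. In particular, for every $n\ge2$, freeness up to order $n-2$ ensures neither symmetry nor transitivity of homotopy.
\end{Proposition}
\begin{Proof}
Let $K$ be the simplicial set of dimension at most one with $K_0=V$ and $K_1=\mathsf R$, the pairs $(v,v)$ being the degenerate edges. Put $B=\tau_n(A\otimes K)$, and let $f_v$ be induced by the vertex $v$. For $m\le n-1$, the group $B_m$ is the free product of copies of $A_m$ indexed by $K_m$. In particular the $f_v$ are distinct. An edge $(u,v)$ gives a map $A\to B^{\Delta^1}\to PB$, and so $f_u\leadsto f_v$. Conversely, let $H$ be a homotopy from $f_u$ to $f_v$.

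(a) In degree zero, $H$ is a homomorphism $h\colon A_0\to B_1$, such that $d_1h$ and $d_0h$ are the inclusions of the factors of $B_0$ indexed by $u$ and $v$. So $h$ is injective, and its image is not free. By the Kurosh theorem, there is $g\ne1$ such that $h(g)$ is conjugate into a factor of $B_1$, say the one indexed by $(x,y)\in\mathsf R$. Then $d_1h(g)$ is a non-trivial element of the factor $u$ which is conjugate into the factor $x$. Hence $x=u$. In the same way $y=v$.

(b) Put $r=n-2$, and let $a$ generate $A_r=\Z/2$. By Lemma \ref{basic}, $H(a)$ is a simplicial map $h\colon\Delta^r\times\Delta^1\to B$. Its values have order at most two, and it is trivial on $\partial\Delta^r\times\Delta^1$. Consider the simplices
\begin{align*}
x_j&=\big((0,0),\dots,(j-1,0),(j,1),\dots,(r,1)\big),&&0\le j\le r+1,\\
y_j&=\big((0,0),\dots,(j,0),(j,1),\dots,(r,1)\big),&&0\le j\le r.
\end{align*}
We have $h(x_0)=f_v(a)$ and $h(x_{r+1})=f_u(a)$. Also $d_jy_j=x_j$ and $d_{j+1}y_j=x_{j+1}$, while $h$ is trivial on the other faces of $y_j$. The faces of an $(r+1)$-simplex of $A$ add up to zero, so the fold map $B\to A$ sends every $h(x_j)$ to $a$. Thus all $h(x_j)$ and $h(y_j)$ have order exactly two.

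Each is therefore conjugate into a unique free factor, indexed by $\xi_j\in K_r$ and by $\eta_j\in K_{r+1}$, respectively. By uniqueness, $d_j\eta_j=\xi_j$ and $d_{j+1}\eta_j=\xi_{j+1}$. It follows that $\xi_1,\dots,\xi_{r+1}$ have the same initial vertex, which is $u$. The initial vertex of $\xi_0$ is $v$. Since $d_1\eta_0=\xi_1$ and $d_0\eta_0=\xi_0$, the first edge of $\eta_0$ goes from $u$ to $v$. Hence $(u,v)\in\mathsf R$.

For the last claim, note that $K(\Z/2,n-2)$ is trivial below degree $n-2$, and that it falls under (a) when $n=2$.
\end{Proof}

Combining Theorem \ref{main} with case (a), we obtain the exact form of the theorem of Gohla and Faria Martins.

\begin{Theorem}[Characterisation of freeness up to order one]\label{iff}
For a 2-crossed module $A=(L\to E\to G)$, the following are equivalent.
\begin{enumerate}
\item $G$ is a free group.
\item Homotopy of maps $A\to B$ is symmetric, for every 2-crossed module $B$.
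\item Homotopy of maps $A\to B$ is transitive, for every $B$.
\item Homotopy of maps $A\to B$ coincides with $\approx$, for every $B$.
\item $\MAP(A,B)$ is a Kan complex, for every $B$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
Condition 1 implies 4 and 5, by Theorem \ref{main}. Each of 4 and 5 implies both 2 and 3. Each of 2 and 3 implies 1, by Proposition \ref{wild}.
\end{Proof}

\begin{Example}[Conditions 2, 3 and 4 do not force freeness when $n\ge3$]\label{exceptional}\normalfont
Let $Y$ be obtained from $\Delta^3$ by collapsing to a base point all simplices which do not contain both of the vertices $1$ and $2$. Define order preserving maps $\lambda,\mu\colon[3]\times[1]\to[3]$ by
\[\lambda(i,0)=i,\qquad\lambda(i,1)=3,\qquad\mu(i,0)=0,\qquad\mu(i,1)=i.\]
They induce a pointed homotopy $(\lambda,\mu)\colon Y\times\Delta^1\to Y\times Y$, between the inclusions of the two axes. A simplex on which $\lambda$ is non-trivial has $(2,0)$ as a vertex, and one on which $\mu$ is non-trivial has $(1,1)$ as a vertex. These are incomparable, so the homotopy lands in $Y\vee Y$.

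Let $A$ be $\tau_n$ of the simplicial group generated by the simplices $y$ of $Y$, subject to $y^2=1$ and to the base point being $1$. By the above, any two maps $A\to B$ are connected by a map $A\to B^{\Delta^1}$, and so by a homotopy. However $A_1=\Z/2$, so $A$ is not free up to order two.
\end{Example}

\section{Lax homotopy and model structures}

\subsection{Lax homotopy and lax homotopy equivalence}

Choose a partial resolution $\eps_A\colon QA\to A$ of each $A$ in $\Sn$. Two maps $f,g\colon A\to B$ are \emph{lax homotopic} if $f\eps_A\leadsto g\eps_A$. A map $f\colon A\to B$ is a \emph{lax homotopy equivalence} if there is a map $g\colon B\to A$ such that $gf$ and $fg$ are lax homotopic to the identities. For $n=2$ these are the definitions of \cite{GFM}; see Example \ref{Q1}. Since $\eps_A$ is a weak equivalence, Theorem \ref{main} identifies both notions, with no hypothesis on the domain.

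\begin{Corollary}\label{lax}
Two maps $f,g$ in $\Sn$ are lax homotopic if, and only if, $f\approx g$. A map is a lax homotopy equivalence if, and only if, it is a weak equivalence whose inverse in $\Ho(\SG)$ is represented by a map of simplicial groups. In particular, $1\to C$ is a lax homotopy equivalence if, and only if, $C$ is acyclic.
\end{Corollary}

\subsection{Lax homotopy equivalences are not the weak equivalences of a model structure}

A model structure would provide a single loop object for $K(\Z/2,2)$, which would have to detect the central extensions of all groups by $\Z/2$. We rule this out by the familiar device of a sufficiently large simple group.

\begin{Theorem}\label{nomodel}
There is no model structure on $\Sn$ whose weak equivalences are the lax homotopy equivalences. In particular, there is none on the category of 2-crossed modules.
\end{Theorem}
\begin{Proof}
Suppose that $\mathcal M$ is one. We regard 2-crossed modules as objects of $\SG_{\le2}\subset\Sn$, and groups as constant simplicial groups. Let $B=(\Z/2\to1\to1)$. Factor $1\to B$ as a lax homotopy equivalence $1\to T$ followed by an $\mathcal M$-fibration $T\to B$. Then $T$ is acyclic.

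Choose a field $\mathbb K$ of characteristic zero, with cardinality greater than that of $T_0$. Put $\widetilde G=\mathrm{SL}_2(\mathbb K)$ and $G=\mathrm{PSL}_2(\mathbb K)$. As $G$ is simple and larger than $T_0$, every map $G\to T$ is trivial. As $\widetilde G$ is perfect, the central extension $\Z/2\to\widetilde G\to G$ does not split. With the conjugation actions and the trivial Peiffer lifting, this extension is an acyclic 2-crossed module
\[C=(\Z/2\to\widetilde G\to G).\]
The identity of $\Z/2$ defines a surjection $C\to B$, with kernel $\Omega=(1\to\widetilde G\to G)$. Let $j\colon G\to\Omega\subset C$ be the identity in degree zero. We claim that $j\approx1$, as a map to $\Omega$.

Choose an acyclic $\mathcal M$-fibration $C'\to C$, with $C'$ cofibrant in $\mathcal M$. Its pull-back $G'\to G$ along $j$ is an acyclic $\mathcal M$-fibration, so it has a lax homotopy inverse $G\to G'$. The composite $G\to G'\to G$ is the identity on $\pi_0G=G$, so it is the identity. Thus $j$ lifts to a map $j'\colon G\to C'$. Moreover $C'$ is acyclic, so $1\to C'$ is an acyclic $\mathcal M$-cofibration, by Corollary \ref{lax}. Hence $C'\to C\to B$ lifts to a map $\ell\colon C'\to T$. By our choice of $G$, we have $\ell j'=1$.

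For an object $Y$ over $B$, put $\Phi(Y)=Y\times_BC$. This is an extension of $Y$ with kernel $\Omega$. If $Y$ is acyclic, then $\Omega\to\Phi(Y)$ is a weak equivalence. Therefore both maps in
\[\Phi(T)\longleftarrow\Phi(C')\longrightarrow\Phi(C)\]
are weak equivalences. The map $(j',1)\colon G\to\Phi(C')$ becomes trivial in $\Phi(T)$. So $(j',1)\approx1$, and hence $(j,1)\approx1$ as a map to $\Phi(C)=C\times_BC$. By symmetry, the inclusion $\omega\mapsto(\omega,1)$ of $\Omega$ in $C\times_BC$ is also a weak equivalence. This proves the claim.

Now apply Corollary \ref{lax} with $n=2$. We have $Q^1(G)=(1\to R\to F)$, where $F$ is free and $F/R=G$, and there is a homotopy $H\colon Q^1(G)\to\PP(\Omega)$ from the trivial map to $j\eps_G$. By \eqref{GFMproj}, in degree zero $H$ has the form $x\mapsto(1,s(x))$, where $s\colon F\to\widetilde G$ is a homomorphism lifting $F\to G$. Both ends of $H$ are trivial on $N_1=R$, so \eqref{GFMproj} shows that $N_1H$ is trivial. As $H$ commutes with the boundaries, $s(R)=1$. So $s$ induces a splitting $G\to\widetilde G$, a contradiction.
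\end{Proof}

\subsection{A model structure whose cofibrant objects are those free up to order $n-1$}

We now test maps against the class $\F$, as one does in relative homological algebra \cite{CH}. For $A\in\F$, let $[A,Y]$ be the set of homotopy classes of maps $A\to Y$. By Theorem \ref{main}, it is a subset of the set of morphisms $A\to Y$ in $\Ho(\SG)$.

\begin{Definition}\label{classes}
Let $p\colon Y\to Z$ be a map in $\Sn$.
\begin{enumerate}
\item It is $\F$-surjective if every map $A\to Z$, with $A\in\F$, lifts to $Y$.
\item It is an $\F$-equivalence if $[A,Y]\to[A,Z]$ is bijective for every $A\in\F$.
\item It is an $\F$-fibration if it is a fibration and, for every $f\colon A\to Y$ with $A\in\F$, each homotopy starting at $pf$ lifts to a homotopy starting at $f$.
\item It is a trivial $\F$-fibration if it is both an $\F$-fibration and an $\F$-equivalence.
\item It is an $\F$-cofibration if it has the left lifting property with respect to all trivial $\F$-fibrations.
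\end{enumerate}
\end{Definition}

By Lemma \ref{thin}, $p$ is $\F$-surjective if, and only if, $\eps_Z$ lifts to $Y$.

\begin{Lemma}\label{weq}
A map $f\colon Y\to Z$ is an $\F$-equivalence if, and only if, it is a weak equivalence and there is $g\colon QZ\to Y$ with $fg\approx\eps_Z$. The $\F$-equivalences form the smallest class with the two-of-three property which contains the lax homotopy equivalences and the maps $\eps_Z$. An $\F$-equivalence with target in $\F$ is a lax homotopy equivalence.
\end{Lemma}
\begin{Proof}
By Lemma \ref{thin} there is $f'\colon QY\to QZ$ with $\eps_Zf'=f\eps_Y$. Suppose that $f$ is an $\F$-equivalence. Surjectivity on $[QZ,-]$ gives $g$ with $fg\approx\eps_Z$. Then $fgf'\approx f\eps_Y$, and injectivity on $[QY,-]$ gives $gf'\approx\eps_Y$. So $g\eps_Z^{-1}$ is inverse to $f$ in $\Ho(\SG)$, and $f$ is a weak equivalence. Conversely, if $f$ is a weak equivalence then $[A,Y]\to[A,Z]$ is injective, by Theorem \ref{main}. If $g$ exists it is also surjective, since every map $A\to Z$ factors through $\eps_Z$.

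The two-of-three property is clear from the definition. By the criterion just proved, lax homotopy equivalences and the maps $\eps_Z$ are $\F$-equivalences. If $f$ is an $\F$-equivalence and $Z\in\F$, then there is $g\colon Z\to Y$ with $fg\approx\id$, so $f$ is a lax homotopy equivalence by Corollary \ref{lax}. For an arbitrary $\F$-equivalence $f$, this applies to $f'$. Minimality now follows from $\eps_Zf'=f\eps_Y$.
\end{Proof}

A map $p\colon Y\to Z$ induces maps
\[\hat p=(\pr_0,Pp)\colon PY\to Y\times_ZPZ,\qquad\check p=(\pr_0,\pr_1,Pp)\colon PY\to Y^2\times_{Z^2}PZ.\]
By definition, a fibration $p$ is an $\F$-fibration exactly when $\hat p$ is $\F$-surjective.

\begin{Lemma}\label{corner}
If $p$ is a fibration, then $\hat p$ is an acyclic fibration. If moreover $N_np$ is bijective, then $\hat p$ is thin, and so $p$ is an $\F$-fibration. If $p$ is an acyclic fibration, then $\check p$ is thin.
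\end{Lemma}
\begin{Proof}
If $p$ is a fibration, both maps in $Y^{\Delta^1}\to Y\times_ZZ^{\Delta^1}\to Y\times_ZPZ$ are acyclic fibrations, by (S2) and Lemma \ref{basic}. The composite is also the acyclic fibration $Y^{\Delta^1}\to PY$ followed by $\hat p$. Hence $\hat p$ is a surjective weak equivalence. The same argument applies to $\check p$ when $p$ is an acyclic fibration. Finally, by Lemma \ref{basic}, $N_n\hat p$ is $\id\times N_np\colon(N_nY)^2\to N_nY\times N_nZ$, and $N_n\check p$ is the identity of $(N_nY)^2$.
\end{Proof}

\begin{Lemma}\label{trivfib}
The trivial $\F$-fibrations are exactly the $\F$-surjective acyclic fibrations. In particular, thin maps are trivial $\F$-fibrations, and so is $\hat p$ for every $\F$-fibration $p$.
\end{Lemma}
\begin{Proof}
A trivial $\F$-fibration $p\colon Y\to Z$ is an acyclic fibration, by Lemma \ref{weq}. Given $g\colon A\to Z$ with $A\in\F$, there are a map $f\colon A\to Y$ and a homotopy from $pf$ to $g$. Lift this homotopy. Its end is a lift of $g$.

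Conversely, let $p$ be an $\F$-surjective acyclic fibration. It is an $\F$-equivalence, by Lemma \ref{weq}. Let $f\colon A\to Y$, with $A\in\F$, and let $H$ be a homotopy from $pf$ to $g$. Choose a lift $g'$ of $g$. Then $(f,g',H)$ lifts through the thin map $\check p$, and this gives the required lift of $H$.
\end{Proof}

\begin{Theorem}[The model structure]\label{model}
The $\F$-equivalences, $\F$-fibrations and $\F$-cofibrations form a model structure on $\Sn$, with the following properties.
\begin{enumerate}
\item Every object is fibrant, and the cofibrant objects are exactly those free up to order $n-1$.
\item For every $B$, the factorisation $B\to PB\to B\times B$ is a good path object, and $\eps_B\colon QB\to B$ is a cofibrant replacement.
\item The weak equivalences are generated, under two-of-three, by the lax homotopy equivalences and the maps $\eps_B$. Between cofibrant objects they are exactly the lax homotopy equivalences.
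\end{enumerate}
For $n=2$ this is a model structure on 2-crossed modules, with path object $\PP$ and cofibrant replacement $Q^1$, in which $(L\to E\to G)$ is cofibrant if, and only if, $G$ is free.
\end{Theorem}
\begin{Proof}
The category $\Sn$ is complete and cocomplete, being reflective in $\SG$. The two-of-three and retract axioms are immediate from Definition \ref{classes}, as is closure of the three classes under composition. Let $f\colon Y\to Z$ be any map.

\emph{First factorisation.} In the standard model structure on $\Sn$, factor $(f,\eps_Z)\colon Y\sqcup QZ\to Z$ as a cofibration $Y\sqcup QZ\to Y'$ followed by an acyclic fibration $Y'\to Z$. The latter is $\F$-surjective, because $\eps_Z$ lifts through it. By Lemma \ref{trivfib} it is a trivial $\F$-fibration, and both $Y\to Y\sqcup QZ$ and $Y\sqcup QZ\to Y'$ are $\F$-cofibrations.

\emph{Second factorisation.} Put $P_f=Y\times_ZPZ$, the pull-back of $f$ and $\pr_0$. Then $f$ is the composite
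\[Y\xrightarrow{(\id,cf)}P_f\xrightarrow{\ \pr_1\ }Z.\]
The projection $P_f\to Y$ is an acyclic fibration with section $(\id,cf)$. It is therefore a trivial $\F$-fibration, and the section is an $\F$-equivalence. The map $P_f\to Y\times Z$ is a pull-back of $PZ\to Z\times Z$, so it is a fibration, bijective on $N_n$. By Lemma \ref{corner} it is an $\F$-fibration. So is $Y\times Z\to Z$, since a homotopy lifts by pairing it with a constant one. Hence $P_f\to Z$ is an $\F$-fibration. Now apply the first factorisation to $Y\to P_f$. By two-of-three, this writes $f$ as an $\F$-cofibration which is an $\F$-equivalence, followed by an $\F$-fibration.

\emph{Lifting.} One lifting axiom holds by definition. For the other we use Quillen's deformation retract argument \cite[II.3]{Q}. Let $i\colon C\to D$ be an $\F$-cofibration and an $\F$-equivalence, let $p\colon Y\to Z$ be an $\F$-fibration, and let $u\colon C\to Y$ and $v\colon D\to Z$ satisfy $pu=vi$. By two-of-three, $P_i\to D$ is a trivial $\F$-fibration. Lifting $i$ against it gives $r\colon D\to C$ and $h\colon D\to PD$ with
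\[ri=\id,\qquad hi=ci,\qquad\pr_0h=ir,\qquad\pr_1h=\id.\]
The maps $cu\colon C\to PY$ and $(ur,Pv\circ h)\colon D\to Y\times_ZPZ$ form a commutative square from $i$ to $\hat p$. By Lemma \ref{trivfib} it has a diagonal $H\colon D\to PY$. Then $w=\pr_1H$ satisfies $wi=u$ and $pw=v$. This completes the proof of the model category axioms.

Constant homotopies show that every object is fibrant. The first part of property 2 is the case $f=\id$ of the discussion of $P_f$. By Lemma \ref{trivfib}, the objects of $\F$ are cofibrant and each $\eps_B$ is a trivial $\F$-fibration. Property 3 is Lemma \ref{weq}.

\emph{Cofibrant objects lie in $\F$.} A cofibrant object $A$ is a retract of $X=QA$. We construct bases of $A_0,\dots,A_{n-2}$ by induction. Suppose that bases stable under degeneracies have been chosen in degrees less than $m$, where $m\le n-2$. The latching group $L_mA=(\sk_{m-1}A)_m$, which is trivial if $m=0$, is then free on the formal degeneracies of the chosen basis elements. The map $L_mA\to A_m$ is a retract of $L_mX\to X_m$, and the latter adjoins free generators. So $L_mA\to A_m$ has the left lifting property with respect to surjections of groups. Lift it against $L_mA*F\to A_m$, where $F$ is free on the set $A_m$. This embeds $A_m$ in the free group $L_mA*F$, as a subgroup containing the factor $L_mA$. By the Kurosh theorem $L_mA$ is a free factor of $A_m$, and a complementary factor is free, being a subgroup of a free group. Hence the basis of $L_mA$ extends to a basis of $A_m$.
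\end{Proof}

\end{document}
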